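\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\lra}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\caP}{{\mathcal P}}
\newcommand{\caG}{{\mathcal G}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caS}{{\mathcal S}}
\newcommand{\sfS}{{\mathsf S}}
\newcommand{\bd}{{\bar\delta}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coLie}{coLie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\FC}{FC}
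\DeclareMathOperator{\Rel}{Rel}

\begin{document}

\title{On Goncharov's Universality Conjecture\\ over a Field of Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $F$ be a field of characteristic zero
satisfying Beilinson--Soul\'e vanishing. We prove Goncharov's
universality conjecture over $F$, in every weight, for the elements
of the motivic Lie coalgebra whose truncated cobracket can be deformed
to zero along punctured lines. This includes all elements whose
truncated cobracket is a sum of wedge products of classical
polylogarithms. Without any vanishing hypothesis we prove Galois
descent for a family of integrals
$\int\log f_1\cdots\log f_{n-1}\,d\log g$.

\section{Introduction}
To a field $F$ Bloch and Kriz \cite{BK} attach a graded Lie coalgebra
$L(F)=\bigoplus_{n\ge1}L_n(F)$ over $\Q$. Suppose that $F$ satisfies
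Beilinson--Soul\'e vanishing:
\begin{equation}\tag{BS}
H^i(F,\Q(n))=0\qquad\text{for } i\le 0<n.
\end{equation}
Then mixed Tate motives over $F$ form a Tannakian category, and $L(F)$
consists of the framed motives modulo products. Let
$\caP_n(F)\subset L_n(F)$ be the span of the iterated integrals
$I(b;s_1,\dots,s_n;a)$ with all arguments in $F$ (see \S\ref{setup}).
These are the motivic multiple polylogarithms. Goncharov
\cite[Conj.~17a]{Go1} predicted that they are universal.

\begin{conj}\label{univ}
For every $n\ge1$ one has $L_n(F)=\caP_n(F)$.
\end{conj}

Kupers, Rudenko and Sierra \cite{KRS2} prove this for number fields,
using the computation of $H_*(\GL_n(F),\Q)$ by Borel and Yang. That
computation has no known analogue for a general field. There the
comparison of polylogarithms with motivic cohomology has been carried
out in weights at most three \cite{KRS1} and next to the Milnor
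degree \cite{Bo,Ru}.

Write $\bd$ for the cobracket induced on $L_{\ge2}=L/L_1$, and let
$\caB(F)\subset L_{\ge2}(F)$ be spanned by the classical
polylogarithms $\Li_m(x)$ with $m\ge2$ and $x\ne0,1$. Goncharov's depth
conjecture \cite{Go2} predicts that $\alpha$ is a combination of double
polylogarithms whenever $\bd\alpha\in\bigwedge^2\caB(F)$. It has the
following statement in common with Conjecture~\ref{univ}.

\begin{conj}\label{two}
If $\alpha\in L_n(F)$ and $\bd\alpha\in\bigwedge^2\caB(F)$, then
$\alpha\in\caP_n(F)$.
\end{conj}

Over a quadratically closed field, every element of
$\bigwedge^2\caB(F)$ is the truncated cobracket of a combination of
double polylogarithms \cite{CGRR}. The formulas involve roots of the
arguments, so they cannot be used over a field such as $\Q(x)$.

We prove Conjecture~\ref{two} for every field of characteristic zero
satisfying (BS); see Corollary~\ref{cortwo}. More generally,
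Theorem~\ref{main} shows that $\alpha\in\caP_n(F)$ as soon as
$\bd\alpha$ is a sum of differences $w(a)-w(b)$, where $w$ is a cocycle
on the affine line with some $F$-rational points removed. The theorem
also has an unconditional form, which gives the descent statement of
Corollary~\ref{descent}. For example, for all $p,q\ge0$ the integral
$$\int^x\log^p t\;\log^q\frac{1-t}{1+t}\;d\log(1+t^2)$$
is, modulo products and constants, a combination of multiple
polylogarithms with arguments in $\Q(x)$.

These results fall short of Conjecture~\ref{univ} in full. They also
give no bound on the depth of the polylogarithms that occur.

The proof uses the rank filtration of $K$-theory due to Rognes
\cite{Ro}. Over a field its $r$-th quotient, for $r\ge2$, is rationally
$(2r-1)$-connective \cite{GKRW}. This is closely related to the Koszul
property of the Steinberg modules \cite{MNP,MPW,CRR}. Our main task is
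to establish the same bound over a punctured line. The idea of reaching
polylogarithms through Chern classes goes back to \cite{BGSV}.

From now on $F$ has characteristic zero and all abelian groups are
tensored with $\Q$.

\section{The setup}\label{setup}
We work in the derived $\infty$-category of $\Q$. An \emph{algebra} is
an $E_\infty$-algebra, tensor products are derived, and $\Ind$ denotes
the derived indecomposables of an augmented algebra. A complex is
$m$-\emph{connective} if its homology vanishes in homological degrees
less than $m$.

Let $\mathcal C$ be the category of connected smooth affine
$F$-schemes. For $X\in\mathcal C$ consider the graded algebra
$$N(X)=\bigoplus_{n\ge0}N_n(X),\qquad N_n(X)=R\Gamma(X,\Q(n)).$$
It is augmented, because $N_0(X)=\Q$. Besides homotopy invariance and
the localization sequence we use two facts.
\begin{itemize}
\item[(M1)] The Chern character is a natural equivalence of algebras
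$K(X)\simeq\bigoplus_nN_n(X)[2n]$, and it is $\exp(c_1)$ on line
bundles \cite[\S14]{CD}.
\item[(M2)] $N(X\times\GL_r)$ is the free $N(X)$-algebra on classes of
weight $j$ and degree $2j-1$, for $1\le j\le r$ \cite{Pu}.
\end{itemize}
Put
$$\LL_n(X)=(\Ind N(X))_n,\qquad L_n(X)=H^1\LL_n(X).$$
Let $E(X)$ be the free algebra on $\caO(X)^\times$, placed in degree
one and weight one, and set $A(X)=N(X)\ot_{E(X)}\Q$. For $n\ge2$ we have
$(\Ind A)_n=\LL_n$. Hence there is a natural map
$$p\colon A_n\lra\LL_n.$$

A \emph{punctured line} is a scheme $U=\mathbb A^1_F\setminus S$, where
$S$ is a finite subset of $F$. By localization, $N(U)$ is the free
$N(F)$-module on $1$ and the classes $[t-s]$, $s\in S$. So
$N(U)\ot_{N(F)}\Q=\Q\oplus\Q^S[-1]$ has zero multiplication on
$\Q^S[-1]$, and we obtain a triangle
\begin{equation}\label{symbol}
\LL_n(F)\lra\LL_n(U)\lra\coLie_n(S)[-1].
\end{equation}
Here $\coLie_n(S)$ is the space of words of length $n$ in $S$ modulo
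shuffle products. The second map is called the \emph{symbol}. Any
$b\in U(F)$ splits \eqref{symbol}.

The iterated integral $I(b;s_1,\dots,s_n;t)\in L_n(U)$ is the element
which has symbol $[s_1|\cdots|s_n]$ and vanishes at $b$; compare
\cite{DG,Le}. We extend the notation multilinearly, letting a unit on
$U$ stand for its divisor on $\mathbb A^1$. Thus $\caP_n(F)$ is the span
of all differences $\phi(a)-\phi(b)$ with $\phi\in L_n(U)$ and
$a,b\in U(F)$.

For a presheaf of complexes $\Phi$ on $\mathcal C$ define
$$\overline\Phi=\cone\Bigl(\bigoplus_{(U,a,b)}\Phi(U)
\xrightarrow{\ a^*-b^*\ }\Phi(F)\Bigr),$$
the sum being over all punctured lines with two $F$-points. Then
\begin{equation}\label{kernel}
\caP_n(F)=\ker\bigl(L_n(F)\lra H^1(\overline{\LL_n})\bigr).
\end{equation}

Next we recall the Steinberg module $\St(W)$ of a finite dimensional
vector space $W$ over a field. It is the top reduced homology of the
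Tits building of $W$, and it is $\Q$ if $\dim W\le1$. Concatenation of
apartments makes
$$\sfS(W)=\bigoplus_{W'\subset W}\St(W')$$
a graded commutative algebra. Here $\St(W')$ has degree $\dim W'$, and
$\St(W')\St(W'')=0$ unless $W'\cap W''=0$. A line $\ell\subset W$ is
thus an element of degree one. We use the Solomon--Tits theorem in the
following two forms (cf.~\cite{Qu}).
\begin{itemize}
\item[(S1)] For a line $\ell$, multiplication by $\ell$ is an isomorphism
$\bigoplus_{H\oplus\ell=W}\St(H)\to\St(W)$.
\item[(S2)] For a hyperplane $H$ one has
$\St(W)=\bigoplus_{\ell\not\subset H}\ell\cdot\St(H)$. The projections
to the summands are the residues $\St(W)\to\St(W/\ell)$, which keep the
flags beginning with $\ell$.
\end{itemize}

Let $V$ be a free module of rank $n$ over a principal ideal domain.
Write $\St(V)$ for the Steinberg module over the fraction field. The
bar complex $B(V)$ has terms
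$$B_q(V)=\bigoplus_{V=V_1\oplus\dots\oplus V_q,\ V_i\ne0}
\St(V_1)\ot\dots\ot\St(V_q),\qquad 1\le q\le n,$$
and its differential multiplies adjacent factors. The Harrison complex
$B'(V)$ is its quotient by shuffle products. It is a natural direct
summand of $B(V)$ \cite{Ba}. We put
$$\St^\infty(V)=H_n(B'(V))\subset B'_n(V).$$
Note that $B'_n(V)$ is spanned by the ordered decompositions
$[\ell_1|\cdots|\ell_n]$ of $V$ into lines, modulo shuffles.

\section{Some lemmas}
For a set $\Sigma$ of lines in $W$, let $\sfS_\Sigma$ be the quotient of
$\sfS=\sfS(W)$ by the ideal they generate. By (S1) it is the sum of the
$\St(W')$ such that $W'$ contains no line of $\Sigma$. Let $B(W;\Sigma)$
be the quotient of $B(W)$ in which every summand of a decomposition is
required to have this property.

The first proof is an instance of the method of Koszul filtrations
\cite{CTV}.

\begin{lem}\label{koszul}
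Let $n=\dim W$. For every $\Sigma$, the homology of $B(W;\Sigma)$ is
concentrated in degree $n$, and $H_nB(W)\to H_nB(W;\Sigma)$ is
surjective.
\end{lem}
\begin{proof}
Let $\Sigma_1$ be a set of lines and let $\ell\notin\Sigma_1$. Let
$\Sigma_2$ consist of $\ell$ and of all lines in the planes $\ell+m$,
$m\in\Sigma_1$. A subspace $W'$ contains no line of $\Sigma_2$ if and
only if $\ell\not\subset W'$ and $W'+\ell$ contains no line of
$\Sigma_1$. Hence (S1) gives an exact sequence
\begin{equation}\label{colon}
0\lra\sfS_{\Sigma_2}(-1)\overset{\ell}{\lra}\sfS_{\Sigma_1}
\lra\sfS_{\Sigma_1\cup\{\ell\}}\lra0.
\end{equation}

We claim that $\Tor_i^{\sfS_\Sigma}(\sfS_{\Sigma_1},\Q)$ is concentrated
in internal degree $i$ for all $\Sigma_1\supset\Sigma$. We use induction
on $i$, the case $i=0$ being clear. Passing to a direct limit, we may
assume that $\Sigma_1\setminus\Sigma$ is finite. Starting from
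$\Sigma_1=\Sigma$, we add one line at a time and apply the long exact
sequence of \eqref{colon}. This proves the claim.

Taking for $\Sigma_1$ the set of all lines shows that $\sfS_\Sigma$ is
Koszul. The claim for the pair $\emptyset\subset\Sigma$ shows that
$\Tor^\sfS_j(\sfS_\Sigma,\Q)$ lies in the single internal degree $j$, so
it is a trivial module. In the spectral sequence
$$E^2_{ij}=\Tor_i^{\sfS_\Sigma}\bigl(\Tor_j^\sfS(\sfS_\Sigma,\Q),\Q\bigr)
\Longrightarrow\Tor^\sfS_{i+j}(\Q,\Q)$$
the term $E^2_{ij}$ therefore has internal degree $i+j$. All
differentials vanish, and
$\Tor^\sfS(\Q,\Q)\to\Tor^{\sfS_\Sigma}(\Q,\Q)$ is onto.

Finally, the bar complexes of $\sfS$ and $\sfS_\Sigma$ split according
to the internal degree and the sum of the subspaces involved. The
summands of internal degree $n$ and sum $W$ are $B(W)$ and
$B(W;\Sigma)$.
\end{proof}

\begin{lem}\label{coord}{\em (Charlton--Radchenko--Rudenko \cite{CRR})}
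Let $h\ne0$ be a linear form on $W$. Delete from $B'_n(W)$ all words
having a line in $\ker h$, and replace each remaining line by its vector
with $h=1$. This identifies $\St^\infty(W)$ with the span of the ordered
bases of $W$ contained in $\{h=1\}$, modulo shuffles.
\end{lem}
\begin{proof}
Let $H=\ker h$. By (S2), $\sfS(W)$ is a free $\sfS(H)$-module on $1$ and
the lines outside $H$. So $\sfS(W)\ot_{\sfS(H)}\Q$ has these elements as
a basis, and the product of any two lines is zero in it. Consider the
transitivity triangle of Harrison complexes for $\sfS(H)\to\sfS(W)$, and
take its summand of internal degree $n$ and sum $W$. The term belonging
to $\sfS(H)$ vanishes, and the lemma follows.
\end{proof}

A \emph{form} of a free module $M$ over an $F$-algebra $R$ is an
$F$-subspace $W\subset M$ with $W\ot_FR=M$. The next proof uses division
with remainder as in Maazen \cite{Ma}. What matters for us is that the
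remainder in $F[t]$ is $F$-linear.

\begin{lem}\label{forms}
Let $M$ be a free $F[t]$-module of finite rank. Then
$\bigoplus_W\St(W)\to\St(M)$ is an isomorphism, where $W$ runs through
the forms of $M$.
\end{lem}
\begin{proof}
We use induction on the rank, rank zero being trivial. Fix a surjection
$h\colon M\to F[t]$ of modules and put $\deg0=-\infty$. For a rank one
summand $\ell=F[t]v$ not contained in $\ker h$, let $d(\ell)=\deg h(v)$.
For a form $W$, let $d(W)$ be the maximum of $\deg h$ on $W$. The vectors
of $W$ with $\deg h<d(W)$ make up a hyperplane $W^-$. Every nonzero
vector of $W$ generates a summand of $M$, so we may view the lines of
$W$ as summands of $M$.

Fix $\ell=F[t]v$ as above. Each class in $M/\ell$ has a unique lift with
$\deg h<d(\ell)$. This defines an $F$-linear section
$\rho\colon M/\ell\to M$. Consequently
$\overline W\mapsto Fv\oplus\rho(\overline W)$ is a bijection from the
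forms of $M/\ell$ to the forms $W\ni v$ of $M$ with $d(W)=d(\ell)$.
Applying (S2) to every pair $W^-\subset W$, and then the induction
hypothesis, we get
$$\bigoplus_W\St(W)\cong
\bigoplus_{\ell\not\subset\ker h}\ \bigoplus_{\overline W}\St(\overline W)
\cong\bigoplus_{\ell\not\subset\ker h}\St(M/\ell).$$
By (S2) over $F(t)$, the residues identify $\St(M)$ with the same direct
sum.

Under these identifications our map is the identity plus the residues
at the lines contained in the hyperplanes $W^-$. The latter terms
strictly lower $d$. So the map is bijective.
\end{proof}

\begin{lem}\label{line}
Let $R$ be the ring of functions on a punctured line. The homology of
$B(R^n)$ is concentrated in degree $n$, and it is spanned by the
$\GL_n(R)$-translates of $H_nB(F^n)$. The same holds for $B'$.
\end{lem}
\begin{proof}
Let $S$ be the set of punctures and put $M_0=F[t]^n\subset R^n$. To a
decomposition $R^n=\bigoplus V_i$ attach the lattice
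$M=\bigoplus(V_i\cap M_0)$. The module $M_0/M$ is supported on $S$.
Merging two summands can only enlarge $M$. Hence the condition
$\dim_FM_0/M\le m$ defines a subcomplex $B^{\le m}$ of $B(R^n)$, and
these subcomplexes exhaust it.

The quotient $B^{\le m}/B^{\le m-1}$ is a direct sum of complexes, one
for each $M$ of colength $m$ with $M_0/M$ supported on $S$. The complex
belonging to $M$ is the quotient of $B(M)$ spanned by the decompositions
$M=\bigoplus M_i$ in which every $M_i$ is saturated in $M_0$. By
Lemma~\ref{forms} we have $B(M)=\bigoplus_WB(W)$, the sum being over the
forms of $M$.

Let $W$ be such a form and $W'\subset W$ a subspace. Then $F[t]W'$ is a
summand of $M$, and $M=M_0$ away from $S$. Thus $F[t]W'$ is saturated in
$M_0$ if and only if $W'\to M_0/(t-s)M_0$ is injective for each
$s\in S$. Here we use that the punctures are $F$-rational. Equivalently,
$W'$ contains no line of
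$$\Sigma_W=\{\ell\subset W:\ \ell\subset(t-s)M_0\text{ for some }s\in S\}.$$
It follows that
$$B^{\le m}/B^{\le m-1}=\bigoplus_{(M,W)}B(W;\Sigma_W).$$
By Lemma~\ref{koszul} this complex has homology in degree $n$ only.
Hence so do all $B^{\le m}$ and $B(R^n)$.

Each $W$ above is also a form of $R^n$, that is, a translate of $F^n$.
The natural map $B(W)\to B(R^n)$ lands in $B^{\le m}$, and modulo
$B^{\le m-1}$ it is the projection onto $B(W;\Sigma_W)$. By
Lemma~\ref{koszul} this projection is surjective on $H_n$. Induction on
$m$ proves the assertion about generators. Both statements pass to the
direct summand $B'$.
\end{proof}

For $R$ equal to $F$ or to the ring of a punctured line, put
$$\caG_n(R)=H_1(\GL_n(R),\St^\infty(R^n)).$$
For $R=F$ these groups form the Goncharov Lie coalgebra of \cite{KRS1}.
The module $\FC$ and the elements $r(h)$ below are the formal
correlators and decomposition relations of that paper, which we now
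need over $R$.

\begin{lem}\label{diff}
Let $n\ge2$.

(i) For $R$ as above, $H_0(\GL_n(R),\St^\infty(R^n))=0$.

(ii) The map $a^*-b^*\colon\bigoplus_{(U,a,b)}\caG_n(\caO(U))\to\caG_n(F)$
is surjective.
\end{lem}
\begin{proof}
(i) Let $e=(e_1,\dots,e_n)$ be the standard basis. Let
$c\in\St^\infty(\Q^n)$ correspond to $e$ under Lemma~\ref{coord} for
$h=\sum e_i^*$. Let $\FC(R)$ be the span of the ordered bases
$\langle ge\rangle$, $g\in\GL_n(R)$, modulo shuffles. This module is
induced from the symmetric group, so it is projective. Its coinvariants
vanish, since a shuffle relation has nonzero coefficient sum. By
Lemmas~\ref{coord} and~\ref{line}, the rule $\langle ge\rangle\mapsto gc$
defines a surjection $\FC(R)\to\St^\infty(R^n)$. This proves (i).

(ii) Let $\Rel(R)$ be the kernel of this surjection. Then
$\caG_n(R)=\Rel(R)_{\GL_n(R)}$, naturally in $R$. Write
$$c=\sum_\iota m_\iota\,[\Q u_{\iota1}|\cdots|\Q u_{\iota n}],
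\qquad m_\iota\in\Q,\quad u_{\iota j}\in\Q^n.$$
Call a linear form $h$ on $R^n$ \emph{generic} if all $h(u_{\iota j})$
are units. For such $h$ set
$$r(h)=\langle e\rangle-\sum_\iota m_\iota\Bigl\langle
\frac{u_{\iota1}}{h(u_{\iota1})},\dots,
\frac{u_{\iota n}}{h(u_{\iota n})}\Bigr\rangle.$$
The space $B'_n(R^n)$ embeds in its analogue over the fraction field.
Lemma~\ref{coord} over that field therefore gives $r(h)\in\Rel(R)$.

Suppose that $x=\sum_jk_j\langle g_je\rangle$ lies in $\Rel(F)$. As $F$
is infinite, we can choose $h$ such that all $hg_j$ are generic. Then
\begin{equation}\label{decomp}
x=\sum_jk_j\,g_j\,r(hg_j).
\end{equation}
Indeed, the difference of the two sides lies in $\Rel(F)$ and involves
only bases contained in $\{h=1\}$, so it is zero by Lemma~\ref{coord}.
Thus the classes of the $r(h)$ span $\caG_n(F)$.

If $h$ and $h'$ are generic over $F$, then $(1-t)h+th'$ is generic on a
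punctured line containing $0$ and $1$. So all $r(h)$ have the same image
$r$ in the cokernel of the map in (ii), and $r$ spans this cokernel.
Apply \eqref{decomp} to the sum of the $n$ shuffles of $(e_1)$ with
$(e_2,\dots,e_n)$, which is zero in $\FC(F)$. We find $nr=0$.
\end{proof}

\section{Goncharov's conjecture for deformable cobrackets}

\begin{thm}\label{main}
Let $F$ be a field of characteristic zero and let $n\ge2$.

(i) The map $p\colon H^i(\overline{A_n})\to H^i(\overline{\LL_n})$ is zero
for all $i\ge1$.

(ii) Assume {\rm(BS)} for $F$. Let $\alpha\in L_n(F)$ satisfy
$$\bd\alpha=\sum_j\bigl(w_j(a_j)-w_j(b_j)\bigr),$$
where $U_j$ is a punctured line, $a_j,b_j\in U_j(F)$, and
$w_j\in\bigl(\bigwedge^2L_{\ge2}(U_j)\bigr)_n$ is a cocycle for $\bd$.
Then $\alpha\in\caP_n(F)$.
\end{thm}
\begin{proof}
We will factor $p$ through a quotient of $K$-theory whose connectivity
is controlled by the lemmas above.

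\medskip
\noindent
{\bf Step} (1). The rank filtration.

\medskip
For $X\in\mathcal C$ consider Waldhausen's $S_\bullet$-construction on
flags of free $\caO(X)$-modules with free quotients. Its space of
$q$-simplices is
$$\coprod_{r_1,\dots,r_q\ge0}BP_{r_1,\dots,r_q}(\caO(X)),$$
where $P_{r_1,\dots,r_q}\subset\GL_{r_1+\dots+r_q}$ is the standard
parabolic subgroup. The realization is a connected $E_\infty$-space under
direct sum. Let $\caS(X)$ be its algebra of chains.

The indecomposables of the chains on a connected $E_\infty$-space form
the associated rational spectrum \cite{BM}. Hence
$K'=(\Ind\caS)[-1]$ is the $K$-theory of free modules. There is a natural
map $K'\to K$. It is an equivalence on $\Spec F$ and on punctured lines,
where all finitely generated projective modules are free.

The total rank makes $\caS$ a filtered algebra. So $K'$ has an exhaustive
filtration $\Fil_rK'$ with $\gr K'=(\Ind\gr\caS)[-1]$. This is Rognes'
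filtration in the form used in \cite{GKRW,KRS1}. Its first term is
$\Fil_1K'=C_*(B\caO^\times)$.

Let $R$ be $F$ or the ring of a punctured line. Then $\gr_r\caS(R)$ is
the complex of homotopy $\GL_r(R)$-coinvariants of the reduced chains on
the double suspension of the Tits building. That is,
$$\gr_r\caS(R)=C_*(\GL_r(R),\St(R^r))[r],$$
and the product is induced by that of the Steinberg modules. Taking
homotopy coinvariants is symmetric monoidal for the induction product
and preserves colimits, so it commutes with $\Ind$. Before taking
coinvariants, the indecomposables in rank $r$ are $B'(R^r)[r-1]$.
Lemmas~\ref{koszul} and~\ref{line} now give
$$\gr_rK'(R)\simeq C_*(\GL_r(R),\St^\infty(R^r))[2r-2].$$
By Lemma~\ref{diff}(i) this is $(2r-1)$-connective for $r\ge2$.
Therefore $(K'/\Fil_{n-1}K')(R)$ is $(2n-1)$-connective, and its homology
in degree $2n-1$ is $\caG_n(R)$, naturally in $R$.

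\medskip
\noindent
{\bf Step} (2). Dividing by the units.

\medskip
Tensoring with free modules of rank one preserves ranks. So $K'$ is a
filtered module over the algebra $E'=C_*(B\caO^\times)$, and $K'\to K$ is
$E'$-linear. The algebra $E'$ is naturally free on $\caO^\times[1]$.

By (M1), the weight $j$ component of $E'\to K$ is the class $c_1^j/j!$ in
$H^{2j}(B\mathbb G_m,\Q(j))$. The squaring map of $\mathbb G_m$ multiplies
this class by $2^j$, while it acts by $2$ on $\caO^\times[1]$. So the
class restricts to zero on $\caO^\times[1]$ unless $j=1$. Hence $E'\to K$
is the map $E\to N$, with weight $j$ shifted by $2j$, and
\begin{equation}\label{KA}
K\ot_{E'}\Q\simeq\bigoplus_jA_j[2j].
\end{equation}

Define
$$Y=(K'/\Fil_{n-1}K')\ot_{E'}\Q.$$
The algebra $E'$ is connective with $H_0=\Q$. By Step (1), $Y$ is
$(2n-1)$-connective on $\Spec F$ and on punctured lines, with
$H_{2n-1}Y=\caG_n$. Lemma~\ref{diff}(ii) then shows that
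\begin{equation}\label{Ybar}
\overline Y\text{ is $2n$-connective.}
\end{equation}

\medskip
\noindent
{\bf Step} (3). Ranks less than $n$ do not contribute to $\LL_n$.

\medskip
Call a presheaf $\Phi$ on $\mathcal C$ \emph{negligible} if
$R\mathrm{Hom}(\Phi\ot\Psi,\LL_n)=0$ for every presheaf $\Psi$. It is
enough to test this on representable $\Psi$. Negligible presheaves are
stable under shifts, colimits, and tensor products with arbitrary
presheaves.

Let $P\subset\GL_r$ be a standard parabolic subgroup with $r<n$. As a
variety, $P$ is a product of an affine space and of groups $\GL_{r_i}$
with $r_i<n$. By (M2), $\LL_n(X)\to\LL_n(X\times P)$ is an equivalence
for every $X\in\mathcal C$. This says that the cone of $\Q[P]\to\Q$ is
negligible. Taking tensor powers and a geometric realization, we see that
the cone of $C_*(BP)\to\Q$ is negligible too.

Collapse every $BP_{r_1,\dots,r_q}$ to a point. This gives a map of
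filtered algebras $\caS\to C_*(B\mathbb N)$, where $\mathbb N$ is the
monoid of ranks. By the preceding paragraph, its cone on $\gr_r$ is
negligible for $r<n$. The rank $r$ part of $\Ind$ is built by colimits and
tensor products from the parts of rank at most $r$. So the same holds on
indecomposables.

Now $\gr C_*(B\mathbb N)$ is the free algebra on one generator of rank
one and degree one. Hence $\gr_rK'$ is negligible for $2\le r<n$, and so
is $(\Fil_{n-1}K'/\Fil_1K')\ot_{E'}\Q$.

\medskip
\noindent
{\bf Step} (4). Proof of (i).

\medskip
Using \eqref{KA}, form the map of presheaves
$$D\colon K'\ot_{E'}\Q\lra K\ot_{E'}\Q\lra A_n[2n]
\overset{p}{\lra}\LL_n[2n].$$
Its restriction to $\Fil_1K'\ot_{E'}\Q=\Q$ is null, because the unit of
$K$ has weight zero. By Step (3), its restriction to
$\Fil_{n-1}K'\ot_{E'}\Q$ is null as well. So $D$ factors through $Y$.

On $\Spec F$ and on punctured lines we have $K'\simeq K$. On these
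schemes we therefore obtain a natural factorization of $p$ as
$$A_n[2n]\lra K'\ot_{E'}\Q\lra Y\lra\LL_n[2n].$$
Thus $H^i(\overline{A_n})\to H^i(\overline{\LL_n})$ factors through
$H_{2n-i}(\overline Y)$. By \eqref{Ybar} this group vanishes for $i\ge1$.

\medskip
\noindent
{\bf Step} (5). Proof of (ii).

\medskip
By localization, (BS) for $F$ implies the same vanishing for punctured
lines. On all these schemes $N$ is cohomologically connected. It has a
$1$-minimal model $\bigwedge^\bullet L\to N$, whose differential is the
cobracket \cite{BK,KM}. The space of maps from a $1$-minimal algebra to a
cohomologically connected one is discrete. So this model is natural and
is compatible with the maps from $E=\bigwedge^\bullet L_1$.

Applying $\ot_E\Q$ gives a natural map
$\bigl(\bigwedge^\bullet L_{\ge2}\bigr)_n\to A_n$. Its composite with $p$
is the projection to $L_n[-1]$, followed by $L_n[-1]\to\LL_n$.

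The hypothesis says that $\alpha$ and the $w_j$ define, up to sign, a
$1$-cocycle of $\overline{(\bigwedge^\bullet L_{\ge2})_n}$. Its image in
$H^1(\overline{\LL_n})$ is the image of $\alpha$, and by (i) this is
zero. By \eqref{kernel} we conclude that $\alpha\in\caP_n(F)$.
\end{proof}

\begin{cor}\label{cortwo}
Assume {\rm(BS)} for $F$. Let $n\ge2$ and let $\alpha\in L_n(F)$ satisfy
$$\bd\alpha=\sum_j\xi_j\wedge\Li_{m_j}(x_j),\qquad
\xi_j\in L_{\ge2}(F),\quad\bd\xi_j=0.$$
Then $\alpha\in\caP_n(F)$. In particular Conjecture~\ref{two} holds for $F$.
\end{cor}
\begin{proof}
On $\mathbb A^1\setminus\{0,1\}$ we have
$\delta\Li_m(t)=\pm\Li_{m-1}(t)\wedge[t]$, so $\bd\Li_m(t)=0$. We also have
the distribution relation
$$\Li_m(4)=2^{m-1}\bigl(\Li_m(2)+\Li_m(-2)\bigr);$$
see \cite{BD,Go2}. Its two sides have different coefficient sums. Hence
every $\Li_m(x)$ is a rational combination of differences
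$\Li_m(a)-\Li_m(b)$ with $a,b\in F\setminus\{0,1\}$. Now apply
Theorem~\ref{main}(ii) to multiples of the cocycles
$\xi_j\wedge\Li_{m_j}(t)$.
\end{proof}

The last corollary does not need (BS).

\begin{cor}\label{descent}
Let $g\in F[t]$ be irreducible, with a root $\theta\in\overline F$. Let
$f_1,\dots,f_{n-1}\in F(t)^\times$, $n\ge2$, have all their zeros and
poles in $\mathbb P^1(F)$, and suppose that some positive power of each
$f_i(\theta)$ lies in $F^\times$. If $a,b\in F$ are not zeros or poles of
these functions or of $g$, then
$$\sum_{\sigma\in\mathfrak S_{n-1}}
I(b;f_{\sigma(1)},\dots,f_{\sigma(n-1)},g;a)\in L_n(\overline F)$$
lies in the image of $\caP_n(F)$.
\end{cor}
\begin{proof}
The sum is symmetric and multilinear in the divisors of the $f_i$. Taking
powers, rescaling and polarizing, we may assume that all $f_i$ are equal
to one function $f$ with $f(\theta)=1$. Let $U=\mathbb A^1\setminus S$ be
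the largest punctured line on which $f$ is a unit. Put
$U'=U\setminus\{g=0\}$ and $F'=F(\theta)$.

We adjoin to $N(U)$ a variable $\lambda$ of degree zero and weight one,
with $d\lambda=[f]$. The localization triangle becomes
$$N(U)[\lambda]\lra N(U')[\lambda]\lra N(F')[\lambda](-1)[-1].$$
In the last term $\lambda$ is closed, since $f(\theta)=1$. The first two
terms map to $A(U)$ and $A(U')$. So $\lambda^{n-1}$ defines a class
$$\zeta\in H^1\cone\bigl(A_n(U)\to A_n(U')\bigr).$$

By \eqref{symbol} we have $H^2\LL_n(U)=H^2\LL_n(F)$. This group injects
into $H^2\LL_n(U')$ because $b\in U'(F)$. Hence $p(\zeta)$ is the image
of some $\psi\in L_n(U')$. The map $a^*-b^*$ sends the cone above to
$\overline{A_n}$, compatibly with $p$. Theorem~\ref{main}(i) and
\eqref{kernel} now give
$$\psi(a)-\psi(b)\in\caP_n(F).$$

It remains to find the symbol of $\psi$ over $\overline F$. Extend scalars
to $\overline F$ and apply $\ot_{N(\overline F)}\Q$. Then $N(U')$ becomes
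$T=\Q\oplus\Q^{S'}[-1]$, where $S'$ consists of $S$ and the roots of $g$.
The class defining $\zeta$ is represented by the cocycle
$\lambda^{n-1}[g]\in T[\lambda]$, which has residue $\lambda^{n-1}$ at
every root.

In the minimal model $\bigwedge^\bullet\coLie(S')$ of $T$, let
$x_m=[f|\cdots|f|g]$ with $m$ letters $f$. Then
$dx_m=\pm[f]\wedge x_{m-1}$. With suitable signs,
$\sum_j\pm\lambda^jx_{n-1-j}/j!$ is a cocycle lifting
$\lambda^{n-1}[g]/(n-1)!$, and its indecomposable part is $\pm x_{n-1}$.
So the symbol of $\psi$ is $\pm(n-1)!\,x_{n-1}$ modulo $\coLie_n(S)$.

By \eqref{symbol} we can subtract an element of $L_n(U)$ from $\psi$ to
make this an equality. The difference $\psi(a)-\psi(b)$ stays in
$\caP_n(F)$, and its image in $L_n(\overline F)$ is
$\pm(n-1)!\,I(b;f,\dots,f,g;a)$.
\end{proof}

The example in the introduction is the case $F=\Q(x)$, $g=1+t^2$, $a=x$,
$b=2$, with each $f_i$ equal to $t$ or $(1-t)/(1+t)$.

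\end{document}
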